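\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Weak}{\mathrm{Weak}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator*{\avg}{Avg}

\title{Learning Many Communities in the Presence of\\ Edge, Vertex and Monotone Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
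\maketitle

\begin{abstract}
We give polynomial-time algorithms for partial recovery in the Stochastic Block Model with any number $k$ of communities. The adversary may make unlimited monotone changes, alter an $\eps$ fraction of the edges, and rewire an $\eta$ fraction of the vertices, all at once. Let $a$ and $b$ be the expected numbers of neighbors of a vertex in its own community and in each other community. Let $d=a+(k-1)b$ and $I=(\sqrt a-\sqrt b)^2$.

Our first algorithm works a constant factor above the Kesten--Stigum threshold and misclassifies an $O(e^{-cI}+\eta+\eps d/(a-b))$ fraction of the vertices. No constant depends on $k$, and the terms in $\eta$ and $\eps$ are optimal. This strengthens the main theorem of Makarychev, Makarychev and Vijayaraghavan (COLT 2016). Our second algorithm attains the minimax exponent $(1-o(1))I$ when, in addition, $I/\log k\to\infty$. This answers two questions of Ding, Hua, Lindberg, Steurer and Storozhenko (COLT 2026): it removes the factor $\log k$ from their threshold and replaces their term $\mathrm{poly}(k)\eta$ by $O(\eta)$. Both algorithms compute equilibria of symmetric zero-sum games whose strategies are solutions of semidefinite programs.
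\end{abstract}

\section{Introduction}

The Stochastic Block Model (SBM) is the standard test case for community detection. An algorithm for it can be judged by how weak a signal it needs, how few vertices it misclassifies, and how much deviation from the model it tolerates. For two communities, algorithms that do well in all three respects are known. For many communities, each of the known robust algorithms gives something up. Its error decays only polynomially with the signal, or it tolerates only monotone changes, or it loses factors that grow with the number of communities. \emph{Are these losses necessary?}

We show that they are not. We use the normalization of \citet{MMV16}, in which $n$ is the size of one cluster. Logarithms are natural unless a base is shown.

\begin{definition}[Stochastic Block Model]
Let $k\ge2$ and $0\le b<a\le n$. A set $V$ of $N=kn$ vertices is divided into hidden clusters $V_1^*,\dots,V_k^*$ of size $n$. We write $\sigma^*(u)=i$ for $u\in V_i^*$. In a graph $G_{sb}\sim\SBM(n,k,a,b)$, pairs of vertices are joined independently, with probability $a/n$ inside a cluster and $b/n$ between clusters. We put
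\[
d=a+(k-1)b,\qquad m=Nd/2,\qquad I=(\sqrt a-\sqrt b)^2 .
\]
\end{definition}

\begin{definition}[$(\eps,\eta)$-corrupted graph]
An adversary who sees $G_{sb}$ and $\sigma^*$ produces a graph $G$ by introducing three types of errors.
\begin{enumerate}
\item \emph{Monotone errors}: it adds any edges inside clusters and deletes any edges between clusters.
\item \emph{Edge outliers}: it adds or deletes at most $\eps m$ further edges.
\item \emph{Vertex corruptions}: it picks a set $B$ of at most $\eta N$ vertices and changes the pairs that meet $B$ in any way.
\end{enumerate}
\end{definition}

\begin{definition}
A labeling $\sigma:V\to[k]$ is \emph{balanced} if it uses each label $n$ times. Let $\dist(\sigma,\sigma^*)$ be the number of vertices on which $\sigma$ and $\sigma^*$ differ, minimized over permutations of the labels. The \emph{error} of $\sigma$ is $\delta=\dist(\sigma,\sigma^*)/N$.
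\end{definition}

Our algorithms receive $G$, $k$, $a$ and $b$, but not $\eps$ or $\eta$, and return balanced labelings. We assume throughout that
\begin{equation}\label{eq:KS}
(a-b)^2\ge C_0\,d .
\end{equation}
With $C_0=1$, this is the Kesten--Stigum condition. For us, $C_0$ is a large absolute constant. The constants $c$, $C_1$, $C_2$ and those hidden in $O(\cdot)$ are absolute as well. All parameters, including $k$, may depend on $n$.

The main theorem of \citet{MMV16} treats the case $\eta=0$ and gives $\delta=O\bigl((\sqrt d+\eps d)/(a-b)\bigr)$. We make the first term exponentially small and allow vertex corruptions.

\begin{theorem}[First Algorithm]\label{thm:first}
Assume \eqref{eq:KS}. There is a polynomial-time algorithm whose error on an $(\eps,\eta)$-corrupted graph from $\SBM(n,k,a,b)$ satisfies
\[
\Ex\,\delta=O\Bigl(e^{-cI}+\eta+\frac{\eps d}{a-b}\Bigr).
\]
Moreover, for every $\zeta\in(0,1]$, with probability at least $1-e^{-\zeta m}$,
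\[
\delta=O\Bigl(e^{-cI}+\eta+\frac{(\eps+\sqrt\zeta)\,d}{a-b}\Bigr).
\]
\end{theorem}

The terms $\eta$ and $\eps d/(a-b)$ are necessary for every $k$ (Theorem~\ref{thm:lb}). The second algorithm improves the constant in the exponent. Its parameter $\gamma$ trades this constant against the tolerance to edge outliers.

\begin{theorem}[Second Algorithm]\label{thm:second}
Assume \eqref{eq:KS}. Let $C_1\sqrt{(\log k)/I}\le\gamma\le1/16$, and put
$\gamma'=\gamma\bigl(3+\log\min\{1/\gamma,\sqrt{a/b}\}\bigr)$.
There is a polynomial-time algorithm that takes $\gamma$ as an additional input and whose error on an $(\eps,\eta)$-corrupted graph from $\SBM(n,k,a,b)$ satisfies
\[
\Ex\,\delta=O\Bigl(e^{-(1-\gamma')I}+\eta+\frac{\eps d}{\gamma(a-b)}\Bigr).
\]
\end{theorem}

If $I/\log k\to\infty$, we may take $\gamma\to0$, and the first term becomes $e^{-(1-o(1))I}$. For $a=o(n)$, this is the minimax rate found by \citet{ZZ16} under the same condition on $I/\log k$. (Their lower bound lets the cluster sizes deviate slightly from $n$.)

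Since $(a-b)^2\ge aI$ and $d\le ka$, the condition $I\ge C_2k$ implies \eqref{eq:KS} and makes the range of $\gamma$ nonempty. Taking the smallest $\gamma$, we obtain the following.

\begin{corollary}\label{cor:open}
If $I\ge C_2k$, then a polynomial-time algorithm achieves
\[
\Ex\,\delta\le\exp\Bigl(-I+O\bigl(\sqrt{I\log k}\,\log I\bigr)\Bigr)+O(\eta)
\]
in the presence of monotone errors and $\eta N$ corrupted vertices. The exponent is $-(1-o(1))I$ as $I\to\infty$, uniformly in $k$. The factor $\log I$ can be omitted if $a=O(b)$.
\end{corollary}

These results relate to the best earlier bounds as follows.
\begin{itemize}
\item Theorem~\ref{thm:first} implies both bounds in the main theorem of \citet{MMV16}, with their failure probabilities. Indeed, $e^{-cI}=O(\sqrt d/(a-b))$, and $\zeta=4/d$ gives failure probability $e^{-2N}$. Their second algorithm has an exponential rate, but it excludes monotone errors and needs $(\sqrt d+\eps d)/(a-b)\le c/k$.
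\item \citet{DHLSS26} obtain expected error $\exp(-I+O(\sqrt{kI}))+\mathrm{poly}(k)\eta$ under vertex corruptions, in a parametrization where $a\le3b$. They assume $I\ge Ck\log k$, $\eta\le1/\mathrm{poly}(k)$ and $k\le N^{0.001}$. They ask whether $I\ge Ck$ suffices for the minimax rate, both without and with corruptions. Corollary~\ref{cor:open} answers both questions positively. It also allows monotone errors and a constant $\eta$ that does not depend on $k$.
\item \citet{LM22} allow monotone errors together with vertex corruptions. Their bound is $\exp(-I+\mathrm{poly}(k)\sqrt I\log I)+O(k\eta)+o(1/N)$, which is informative only when $I$ exceeds a large power of $k$.
\item \citet{FC19} obtain error $O(e^{-cI})$ under \eqref{eq:KS} when $b=\Omega(a)$. They allow monotone errors, but neither edge outliers nor corrupted vertices.
\end{itemize}

Like the algorithm of \citet{MMV16}, our first algorithm also tolerates a misspecified distribution.

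\begin{theorem}\label{thm:KL}
Assume \eqref{eq:KS}. Suppose that $G_{sb}$ is drawn from a distribution $\mathcal G$ with $D_{KL}(\mathcal G\,\|\,\SBM(n,k,a,b))\le\lambda m$, where $0<\lambda\le1$, and is then $(\eps,\eta)$-corrupted. The algorithm of Theorem~\ref{thm:first} has
$\Ex\,\delta=O\bigl(e^{-cI}+\eta+(\eps+\sqrt\lambda)d/(a-b)\bigr)$.
\end{theorem}

We make no attempt to bring $C_0$ close to $1$. We treat only clusters of equal size, whereas \citet{LM22} allow unequal sizes. We also leave open the best constant in the exponent when $I=O(\log k)$; under \eqref{eq:KS}, this case arises only if $b/a=O((\log k)/k)$.

\subsection{Techniques}

A few corrupted vertices can move the optimum of the usual semidefinite program (SDP) far from the planted partition. We therefore compare solutions in pairs. Each solution proposes a partition and pays for a set of vertices that it discards. Two solutions are compared only on the vertices that \emph{both} of them keep. The comparison is antisymmetric and affine in each SDP solution, so some SDP solution is beaten by no other, and we can compute it. In particular, it is not beaten by the planted partition with $B$ discarded. In that comparison, corrupted vertices play no role, monotone errors favor the planted partition, and each outlier edge changes the payoff by at most $2$. What remains is a question about the uncorrupted graph.

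To answer it, we prove a concentration inequality for Gram matrices whose entries are dominated by vertex weights (Theorem~\ref{thm:tame}). It substitutes for a spectral norm bound. Unlike such a bound, it holds in sparse graphs without removing any vertices, and it holds for all submatrices of a given order at once. On the whole graph, it bounds the noise by $O(\sqrt d)$. On every set of $2n$ vertices, it bounds the noise by $O(\sqrt{a\log k})$.

Near the threshold, $\sqrt d$ is a constant fraction of $a-b$, and noise of this size costs a constant factor in the exponent. The second algorithm avoids this loss by never letting more than $n$ vertices compete for a label. It first finds a small set of suspicious vertices and then relabels only these. Both steps are again games.

Several ingredients come from earlier work. Estimation by pairwise comparisons goes back to Le Cam and Birg\'e (see \citealp{BBS17}), and our equilibria are analogous to the maximal lotteries of \citet{Fis84}. Variables that discard vertices, and robust forms of majority voting, appear in \citet{LM22} and \citet{DHLSS26}. From \citet{FC19} we take the projection onto the cluster indicators in Section~\ref{sec:structure}, and the idea of setting aside an exponentially small part of the noise in the analysis. The proof of Theorem~\ref{thm:tame} combines Grothendieck's inequality, used as in \citet{GV16}, with the light and heavy pairs of Kahn and Szemer\'edi \citep{FKS89,FO05}. The rounding procedure and the idea of the lower bound are adapted from \citet{MMV16}.

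\paragraph{Organization}
Section~\ref{sec:prior} surveys other work, and Section~\ref{sec:prelim} defines the first game. Section~\ref{sec:structure} shows that its equilibria are close to the planted partition. Sections~\ref{sec:first}, \ref{sec:second} and~\ref{sec:KL} prove Theorems~\ref{thm:first}, \ref{thm:second} and~\ref{thm:KL}. The probabilistic estimates are in Appendix~\ref{app:conc}, and the lower bound is in Appendix~\ref{app:lb}.

\section{Overview of Prior Work}\label{sec:prior}

\paragraph{Stochastic Block Models}
For $k=2$, the Kesten--Stigum threshold is the exact threshold for weak recovery \citep{Mas14,MNS15,MNS18}. For $k\ll\sqrt N$, there is low-degree evidence that it is the threshold for efficient algorithms \citep{CMSW25}. \citet{CRV15} obtained exponential error rates by a spectral method followed by voting. \citet{GMZZ17} reached the minimax exponent in polynomial time, under a stronger condition on the signal than ours. Recently, \citet{GFL26} determined the behavior of the standard SDP when $k$, $a$ and $b$ are all of order $\log n$ and there is no adversary. In their regime, the SDP solution has a suboptimal exponent, which local refinement repairs. See also \citet{Zhou26} on rate-optimal spectral clustering.

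\paragraph{Semirandom models}
Monotone errors for graph bisection were introduced by \citet{FK01}. \citet{MPW16} showed that they shift the threshold for weak recovery. For two communities, \citet{FC20} showed that an SDP attains the minimax exponent despite such errors.

\paragraph{Handling Modeling Errors}
\citet{CL15} studied outlier vertices in graphs of at least logarithmic degree. Weak recovery down to the exact Kesten--Stigum threshold is possible with a sufficiently small fraction of corrupted edges \citep{DdNS21,MRW24} or vertices \citep{DdHS23}. For two communities and constant degree, \citet{HHMRS26} come arbitrarily close to the optimal accuracy everywhere above the threshold, again with a sufficiently small fraction of corrupted edges. The results that reach the exact threshold are incomparable with ours: they need less signal, but concern a fixed number of communities and do not allow unlimited monotone errors.

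\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Delta=a-b$, $\theta=\Delta/100$ and $M=\eps m$. We have
\[
\Delta^2/(4a)\le I\le\Delta^2/a,\qquad I\le a\le n,\qquad \max(a,kb)\le d\le N.
\]
By \eqref{eq:KS}, $\Delta\ge C_0$ and $I\ge C_0/4$.

Let $A^G$ be the adjacency matrix of $G$. Let $A$ be the adjacency matrix of $G_{sb}$, with independent Bernoulli$(a/n)$ entries placed on the diagonal. These loops exist only in the analysis. Put $\bar A=\Ex A$ and $E=A-\bar A$. Let $X^*_{uv}=1$ if $\sigma^*(u)=\sigma^*(v)$, and $X^*_{uv}=0$ otherwise. For matrices $F$ and $R$, we write $\ip{F,R}=\sum_{u,v}F_{uv}R_{uv}$, $\|F\|_1=\sum_{u,v}|F_{uv}|$ and $F(S,T)=\sum_{u\in S,v\in T}F_{uv}$. We abbreviate $F(\{u\},T)$ to $F(u,T)$. A scalar is subtracted from a matrix entrywise.

\subsection{Comparison Games}
A \emph{comparison game} consists of a threshold $\tau$ and a nonempty compact convex set of \emph{strategies}, given by semidefinite constraints. Each strategy $P$ determines two matrices $X$ and $Y$, with $0\le X_{uv}\le Y_{uv}\le1$, and a number $\cost(P)$. All three are affine in $P$. Informally, $Y_{uv}$ indicates that $P$ keeps the pair $(u,v)$, and $X_{uv}$ indicates that $P$ keeps it and puts $u$ and $v$ together. The payoff of $P'$ against $P$ is
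\begin{equation}\label{eq:payoff}
g(P',P)=\sum_{u,v}(A^G_{uv}-\tau)\bigl(X'_{uv}Y_{uv}-X_{uv}Y'_{uv}\bigr)-\cost(P')+\cost(P).
\end{equation}
We call $P$ an \emph{equilibrium} if $g(P',P)\le0$ for all $P'$. An equilibrium exists: $g$ is affine in each argument and $g(P,P)=0$, so the minimax theorem gives
$\min_P\max_{P'}g(P',P)=\max_{P'}\min_Pg(P',P)\le0$.

The function $P\mapsto\max_{P'}g(P',P)$ is convex and is evaluated by an SDP. Hence the ellipsoid method finds an equilibrium to any inverse polynomial accuracy in polynomial time. As usual, we present the analysis for exact solutions. A small enough numerical error adds less than $1/2$ to our bounds on the number of misclassified vertices. Since that number is an integer, only the constants are affected.

\subsection{SDP Relaxation}
In the \emph{Partition Game}, a strategy is a pair of positive semidefinite $V\times V$ matrices $X$ and $Z$. We write $s_u=Z_{uu}$ and $Y_{uv}=1-s_u-s_v+Z_{uv}$, and require for all $u,v,w$ that
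\begin{gather}
0\le Z_{uv}\le s_u,\qquad X_{uu}=1-s_u,\qquad 0\le X_{uv}\le Y_{uv},\qquad X(u,V)\le n,\label{eq:basic}\\
|X_{uw}-X_{vw}|\le X_{uu}+X_{vv}-2X_{uv}.\label{eq:triangle}
\end{gather}
The threshold is $\tau=(a+b)/(2n)$, and the cost is $(\Delta/2)\Tr Z$.

A balanced labeling and a set $S$ of discarded vertices give a strategy. Let $Z_{uv}=1$ if $u,v\in S$, let $X_{uv}=1$ if $u,v\notin S$ have the same label, and let all other entries be $0$. Then $Y_{uv}$ is the indicator that $u,v\notin S$. Constraint \eqref{eq:triangle} holds because its right side is at least $1$ unless rows $u$ and $v$ of $X$ coincide.

\section{Structure of the Equilibrium}\label{sec:structure}

In this section, we bound the distance from an equilibrium to $X^*$. We first define the property of the noise that we need.

\begin{definition}
Let $w=(w_u)_{u\in U}$ be nonnegative weights. A $U\times U$ matrix $R$ is \emph{$w$-dominated} if there are vectors $x_u,y_u$ such that, for all $u,v\in U$,
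\[
R_{uv}=\ip{x_u,y_v},\qquad \|x_u\|^2,\|y_u\|^2\le w_u,\qquad |R_{uv}|\le\min(w_u,w_v).
\]
A matrix $F$ is \emph{$t$-tame} if $|\ip{F,R}|\le t\sum_uw_u$ for all $w$ and all $w$-dominated $R$.
\end{definition}

Principal submatrices of a $t$-tame matrix are $t$-tame. So is a block diagonal matrix with $t$-tame blocks. The sum of two $t$-tame matrices is $2t$-tame. We prove the next theorem in Appendix~\ref{app:tame}.

\begin{theorem}\label{thm:tame}
Let $1\le\nu\le N_0$ be integers, let $L=\log(eN_0/\nu)$, and let $L\le d_0\le\nu$. Let $A_0$ be a symmetric $N_0\times N_0$ matrix whose entries on and above the diagonal are independent Bernoulli variables with means at most $d_0/\nu$. With probability at least $1-e^{-3d_0}$, every principal submatrix of $A_0-\Ex A_0$ of order at most $\nu$ is $600\sqrt{d_0L}$-tame.
\end{theorem}

The random graph enters our bound through a single number $\Psi$. Define
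\[
\Gamma(F)=\sum_{u\in V}\sum_{j=1}^k\bigl(|F(u,V_j^*)|-\theta\bigr)_+,\qquad
\Psi=\inf_F\ \bigl(\|E-F\|_1+3\Gamma(F)\bigr),
\]
where $F$ ranges over the symmetric $\theta$-tame $V\times V$ matrices. Note that $\Psi$ does not depend on the adversary. The following lemma is proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
We have $\Ex\Psi=O(\Delta Ne^{-cI})$. For $0\le s\le1/2$, we have $\Ex e^{s(\Psi-\Ex\Psi)}\le e^{8ms^2}$.
\end{lemma}

\begin{theorem}\label{thm:structure}
Every equilibrium $P=(X,Z)$ of the Partition Game satisfies
\[
\|X-X^*\|_1\le16n\Bigl(|B|+\frac{\Psi+M}{\Delta}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $B'$ be the union of $B$ and all clusters that have more than $n/2$ vertices in $B$. Then $|B'|\le2|B|$. Let $H=V\setminus B'$ and $H_j=H\cap V_j^*$. Every nonempty $H_j$ has at least $n/2$ vertices. Let $P^*$ be the strategy given by $\sigma^*$ with $B'$ discarded. Define an $H\times H$ matrix $D$ and a number $\xi$ by
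\[
D_{uv}=X^*_{uv}Y_{uv}-X_{uv},\qquad \xi=\|D\|_1/n+\Tr Z .
\]
Inner products with $H\times H$ matrices are taken over $H\times H$.

By \eqref{eq:basic}, $D_{uv}\in[0,1]$ inside clusters, $D_{uv}\in[-1,0]$ between clusters, and $D_{uu}=0$. So monotone errors can only increase $\ip{A^G,D}$, and each outlier edge decreases it by at most $2$. Loops and corrupted vertices have no effect. Thus $\ip{A^G,D}\ge\ip{A,D}-2M$. The signs of the entries also give $\ip{\bar A-\tau,D}=\frac{\Delta}{2n}\|D\|_1$. Since $P$ is an equilibrium,
\begin{equation}\label{eq:eq1}
0\ge g(P^*,P)\ge\frac\Delta2\,\xi+\ip{E,D}-2M-\frac\Delta2|B'| .
\end{equation}

\begin{lemma}\label{lem:noise}
Every symmetric $\theta$-tame $F$ satisfies $|\ip{F,D}|\le20\theta\xi+3\Gamma(F)+3\theta|B'|$.
\end{lemma}

\begin{proof}
Write $D=Z'+D'$, where
\[
Z'_{uv}=X^*_{uv}Z_{uv},\qquad D'_{uv}=X^*_{uv}(1-s_u-s_v)-X_{uv}\qquad(u,v\in H).
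\]
The entries of $D'=D-Z'$ lie in $[-1,1]$, and $\|D'\|_1\le\|D\|_1+n\Tr Z=n\xi$. Let $\Pi$ be the orthogonal projection of $\mathbb R^H$ that averages over each nonempty $H_j$, and let $Q=\mathrm{Id}-\Pi$. In this proof, we restrict $X$ and $X^*$ to $H\times H$. Since $X^*Q=QX^*=0$, we have $QD'Q=-QXQ$. Therefore,
\begin{equation}\label{eq:decomp}
D=Z'-QXQ+\Pi D'+D'\Pi-\Pi D'\Pi .
\end{equation}

We start with the first two terms. The matrix $Z'$ is positive semidefinite, with entries at most $\min(s_u,s_v)$. So it is $s$-dominated, and $|\ip{F,Z'}|\le\theta\Tr Z$.

Write $X_{uv}=\ip{\bar u,\bar v}$. For $u\in H_j$, put
\[
z_u=\bar u-\avg_{v\in H_j}\bar v,\qquad \rho_u=\avg_{v\in H_j}\|\bar u-\bar v\|^2 .
\]
Then $QXQ$ is the Gram matrix of the vectors $z_u$, and $\|z_u\|^2\le\rho_u$ by convexity. By \eqref{eq:triangle}, $|\ip{z_u,\bar w}|\le\rho_u$ for every vertex $w$. Hence $|\ip{z_u,z_v}|\le2\rho_u$, and by symmetry $QXQ$ is $2\rho$-dominated. For $u,v\in H_j$,
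\[
\|\bar u-\bar v\|^2=2D_{uv}+s_u+s_v-2Z_{uv}\le2D_{uv}+s_u+s_v .
\]
It follows that $\sum_u\rho_u\le4\|D\|_1/n+2\Tr Z$, and
\begin{equation}\label{eq:second-order}
|\ip{F,Z'}|+|\ip{F,QXQ}|\le\theta\bigl(8\|D\|_1/n+5\Tr Z\bigr)\le8\theta\xi .
\end{equation}

For the other three terms, we need to control the sums $F(u,H_j)$. Let $B_j=B'\cap V_j^*$ and $T_j=\{u\in V:|F(u,B_j)|>\theta\}$. Apply tameness to the scalars $x_u=\mathbf 1[u\in T_j]\operatorname{sign}F(u,B_j)$ and $y_v=\mathbf 1[v\in B_j]$, with $w$ the indicator of $T_j\cup B_j$. We get $\sum_{u\in T_j}|F(u,B_j)|\le\theta(|T_j|+|B_j|)$, that is, $\sum_u(|F(u,B_j)|-\theta)_+\le\theta|B_j|$. Since $F(u,H_j)=F(u,V_j^*)-F(u,B_j)$,
\[
\sum_{u,j}\bigl(|F(u,H_j)|-2\theta\bigr)_+\le\Gamma(F)+\theta|B'| .
\]
Let $R$ be either $D'$ or $\Pi D'$. In both cases, the entries of $R$ lie in $[-1,1]$ and $\|R\|_1\le n\xi$. Thus
\[
|\ip{F,R\Pi}|=\Bigl|\sum_{u\in H}\sum_{j:H_j\ne\emptyset}F(u,H_j)\avg_{v\in H_j}R_{uv}\Bigr|
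\le2\theta\cdot\frac2n\|R\|_1+\Gamma(F)+\theta|B'|\le4\theta\xi+\Gamma(F)+\theta|B'| .
\]
By symmetry, $\ip{F,\Pi D'}=\ip{F,D'\Pi}$. So this bound applies to each of the last three terms of \eqref{eq:decomp}. Adding \eqref{eq:second-order} proves the lemma.
\end{proof}

We have $|\ip{E-F,D}|\le\|E-F\|_1$. Taking the infimum over $F$ in Lemma~\ref{lem:noise} gives $|\ip{E,D}|\le0.2\Delta\xi+\Psi+0.03\Delta|B'|$. With \eqref{eq:eq1}, this yields
\[
0.3\,\Delta\xi\le\Psi+2M+1.06\,\Delta|B| .
\]
On $H\times H$, we have $|X^*_{uv}-X_{uv}|\le|D_{uv}|+X^*_{uv}(s_u+s_v)$. These entries contribute at most $2n\xi$ to $\|X-X^*\|_1$. Each row or column indexed by $B'$ contributes at most $2n$. Hence $\|X-X^*\|_1\le2n\xi+8n|B|$, and the theorem follows.
\end{proof}

\section{First Algorithm}\label{sec:first}

We now turn the matrix $X$ into a labeling. The procedure and its analysis follow the greedy rounding of \citet{MMV16}, applied to the rows $X_u$ of $X$.

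\medskip\hrule\smallskip
\noindent\textbf{Recovery Algorithm}
\begin{enumerate}
\item Compute an equilibrium $(X,Z)$ of the Partition Game. Call $u$ and $v$ \emph{close} if $\|X_u-X_v\|_1<n/2$.
\item While vertices remain, choose a remaining vertex that is close to the largest number of remaining vertices. Form a group from the remaining vertices close to it, taking only $n$ of them if there are more. Remove the group.
\item Fill each of the first $k$ groups up to size $n$ with the vertices of the later groups. Return this partition.
\end{enumerate}
\hrule\medskip

\begin{lemma}\label{lem:round}
The output $\sigma$ satisfies $\dist(\sigma,\sigma^*)\le16\|X-X^*\|_1/n$.
\end{lemma}

\begin{proof}
Let $S=\{u:\|X_u-X^*_u\|_1\ge n/4\}$ and $\core(i)=V_i^*\setminus S$. Then $|S|\le4\|X-X^*\|_1/n$. Any two vertices of one core are close. Rows from different cores are more than $3n/2$ apart, so no group meets two cores.

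Match each nonempty $\core(i)$ with the first group $U_i$ that meets it. When $U_i$ is formed, the whole core is still present, so $|U_i|\ge|\core(i)|$. Since $U_i\subseteq\core(i)\cup S$, we get $|U_i\cap\core(i)|\ge|\core(i)|-|U_i\cap S|$. Thus the matched groups contain at least $N-2|S|$ correctly placed vertices, and the unmatched groups have total size at most $2|S|$.

The sizes of the groups do not increase over time, and at most $k$ groups are matched. So the matched groups after the first $k$ are no more numerous, and no larger, than the unmatched groups among the first $k$. Their total size is therefore at most $2|S|$. After step 3, at least $N-4|S|$ vertices are placed correctly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Theorem~\ref{thm:structure} and Lemma~\ref{lem:round}, the output always satisfies
\begin{equation}\label{eq:first}
\dist(\sigma,\sigma^*)\le256\Bigl(|B|+\frac{\Psi+M}{\Delta}\Bigr).
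\end{equation}
Since $M/N=\eps d/2$, the bound on $\Ex\,\delta$ follows from Lemma~\ref{lem:psi}. The same lemma with $s=\sqrt\zeta/2$ and Markov's inequality give
$\Prb(\Psi\ge\Ex\Psi+6\sqrt\zeta\,m)\le e^{2\zeta m-3\zeta m}=e^{-\zeta m}$.
This proves the second bound.
\end{proof}

If it is known that $\eta=0$, the algorithm does not need $a$ and $b$. Restrict the strategies to those with $Z=0$ and $X(u,V)=n$ for all $u$. The strategy $P^*$ is still available, so the proof is unchanged. The threshold $\tau$ cancels in \eqref{eq:payoff}, and an equilibrium is simply a maximizer of $\ip{A^G,X}$.

\section{Second Algorithm}\label{sec:second}

In this section, we prove Theorem~\ref{thm:second}. Fix $\gamma$ as in the theorem, and put
\[
\mu=\gamma\Delta,\qquad \theta'=\mu/1000,\qquad \beta=\gamma n/100 .
\]
Since $\Delta\ge\sqrt{aI}$, we have $\mu\ge C_1\sqrt{a\log k}$. So, for large enough $C_1$,
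\begin{equation}\label{eq:thetaprime}
\theta'\ge1200\sqrt{a\log k}\ge1 .
\end{equation}

\begin{definition}
A vertex $u\in V_i^*$ is \emph{weak} if $A(u,V_i^*)<a-\Delta/16$. It is \emph{bad} if, for some $j\ne i$,
\[
A(u,V_j^*)>a-\Delta/4\qquad\text{or}\qquad A(u,V_i^*)-A(u,V_j^*)<\mu .
\]
Denote the sets of these vertices by $\Weak$ and $\Bad$. We call $A$ \emph{regular} if $\Psi\le3\Delta\beta/10^4$, $|\Weak|\le\beta/2$, and every principal submatrix of $E$ of order at most $2n$ is $\theta'$-tame.
\end{definition}

\begin{lemma}\label{lem:regular}
The matrix $A$ is regular with probability $1-O(e^{-I})$, and $\Ex|\Bad|\le Ne^{-(1-\gamma')I}$.
\end{lemma}

The proof is in Appendix~\ref{app:regular}. We will show that, whenever $A$ is regular, the algorithm misclassifies $O(\Lambda)$ vertices, where
\[
\Lambda=|B|+|\Bad|+M/\mu .
\]
The number of weak vertices can be much larger than $\Lambda$, so it must not appear in the bound.

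\subsection{The Voting Game}

The input of the \emph{Voting Game} is a labeling $\sigma:V\to[k]$, a set $W\subseteq V$ of \emph{candidates}, a nonempty list $\mathcal L_u\subseteq\{0,1,\dots,k\}$ for each $u\in W$, and a price $\pi\in\{0,1\}$. Each label in $[k]$ must appear in at most $n$ lists. The label $0$ means ``none of the listed clusters.'' Every vertex $v\in V$ is a \emph{voter} for the label $\sigma(v)$.

A strategy is the Gram matrix of a unit vector $\bar e$, vectors $x_{uj}$ for $u\in W$ and $j\in\mathcal L_u$, and vectors $y_v$ for $v\in V$. In the intended solution, $x_{uj}=\bar e$ if $u$ receives the label $j$, $y_v=\bar e$ if the voter $v$ is discarded, and all other vectors are $0$. A candidate may be left unlabeled. Put $\alpha_u=1-\sum_j\|x_{uj}\|^2$ and $\alpha=\sum_{u\in W}\alpha_u$. The constraints are
\begin{gather}
\ip{x_{uj},\bar e}=\|x_{uj}\|^2,\qquad \ip{x_{uj},x_{uj'}}=0\ \ (j\ne j'),\qquad \|y_v\|^2\le1,\label{eq:v1}\\
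0\le\ip{x_{uj},y_v}\le\|x_{uj}\|^2,\qquad \sum_{j\in\mathcal L_u}\ip{x_{uj},y_v}\le\|y_v\|^2,\label{eq:v2}\\
\sum_{v\in V}\ip{x_{uj},y_v}\le\beta\|x_{uj}\|^2,\qquad \alpha\le\beta.\label{eq:v3}
\end{gather}
By \eqref{eq:v1}, $\alpha_u=\|\bar e-\sum_jx_{uj}\|^2\ge0$. An intended solution is feasible if it discards at most $\beta$ voters and leaves at most $\beta$ candidates unlabeled. We set $x_{uj}=0$ for $j\notin\mathcal L_u$. The payoff is \eqref{eq:payoff}, summed over $u\in W$ and $v\in V$, with $\tau=(a-\Delta/8)/n$ and
\[
X_{uv}=\ip{x_{u\sigma(v)},\bar e-y_v},\qquad
Y_{uv}=\sum_{j\in\mathcal L_u}\ip{x_{uj},\bar e-y_v},\qquad
\cost=\theta'\sum_v\|y_v\|^2+\frac{\pi\mu}{2}\,\alpha .
\]

For the analysis, define the \emph{target} $t(u)$ of a candidate to be $\sigma^*(u)$ if $\sigma^*(u)\in\mathcal L_u$, and $0$ otherwise. Our lists will always contain the target. Let $\score(u,j)=A(u,V_j^*)-\tau n$ for $j\in[k]$, and $\score(u,0)=0$. A candidate $u$ is \emph{clear} if $u\notin B$ and
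\[
\score(u,t(u))-\score(u,j)\ge\mu\qquad\text{for all }j\in\mathcal L_u\setminus\{t(u)\}.
\]
Let $H$ be the set of clear candidates, and let $B_\sigma=B\cup\{v:\sigma(v)\ne\sigma^*(v)\}$. For a strategy, put $\omega_u=\sum_{j\ne t(u)}\|x_{uj}\|^2$ and $\omega=\sum_{u\in H}\omega_u$.

\begin{lemma}\label{lem:vote}
Suppose that $A$ is regular, $|B_\sigma|\le\beta$ and $|W\setminus H|\le\beta$. Then every equilibrium $P$ of the Voting Game satisfies
\[
\omega+\pi\alpha\le\frac{|B_\sigma|}{250}+\frac{4M}{\mu}+\pi|W\setminus H| .
\]
\end{lemma}

\begin{proof}
Let $P'$ be the intended solution that gives each $u\in H$ the label $t(u)$, leaves $W\setminus H$ unlabeled, and discards the voters in $B_\sigma$. It is feasible. Let $D_{uv}=X'_{uv}Y_{uv}-X_{uv}Y'_{uv}$. This vanishes unless $u\in H$ and $v\notin B_\sigma$.

Put $y'_v=\bar e$ for $v\in B_\sigma$, and $y'_v=y_v$ otherwise. For $u\in H$ and $l\in[k]$, put
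\[
z_{ul}=\sum_{j\ne t(u)}x_{uj}\quad\text{if }l=t(u),\qquad z_{ul}=-x_{ul}\quad\text{if }l\ne t(u).
\]
For $u\notin H$, put $z_{ul}=0$. Since $\sigma$ and $\sigma^*$ agree outside $B_\sigma$,
\begin{equation}\label{eq:Dvote}
D_{uv}=\ip{z_{ul},\bar e-y'_v}\qquad\text{for all }u\in W\text{ and }v\in V_l^* .
\end{equation}
Constraints \eqref{eq:v1}--\eqref{eq:v3} imply that, for $u\in H$,
\begin{equation}\label{eq:zfacts}
\sum_l\|z_{ul}\|^2\le2\omega_u,\qquad
|\ip{z_{ul},y'_v}|\le\min(\|z_{ul}\|^2,\|y'_v\|^2),\qquad
\sum_v|\ip{z_{ul},y'_v}|\le2\beta\|z_{ul}\|^2 .
\end{equation}
For the voters in $B_\sigma$, we used here that $|\ip{z_{ul},\bar e}|=\|z_{ul}\|^2\le1$ and $|B_\sigma|\le\beta$.

We first account for the adversary. Let $u\in H$ and $v\in V_l^*$. If $l=\sigma^*(u)$, then either $l=t(u)$ or $l\notin\mathcal L_u$, so $D_{uv}\ge0$. If $l\ne\sigma^*(u)$, then $l\ne t(u)$, so $D_{uv}\le0$. In both cases, $|D_{uv}|\le\omega_u\le1$. Thus monotone errors can only increase $\ip{A^G,D}$, and pairs that meet $B$ do not contribute. Outliers cost at most $2M$, and the loops of $A$ cost at most $\omega$. Hence
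\begin{equation}\label{eq:advvote}
\ip{A^G-\tau,D}\ge\ip{A-\tau,D}-2M-\omega .
\end{equation}

By \eqref{eq:Dvote},
\[
\ip{A-\tau,D}=\sum_{u,l}\ip{z_{ul},\bar e}\score(u,l)
-\sum_{u,l}\sum_{v\in V_l^*}(\bar A_{uv}-\tau)\ip{z_{ul},y'_v}
-\sum_{u,l}\sum_{v\in V_l^*}E_{uv}\ip{z_{ul},y'_v},
\]
where $u$ ranges over $H$ and $l$ over $[k]$. The first sum equals
\[
\sum_{u\in H}\ \sum_{j\in\mathcal L_u\setminus\{t(u)\}}\|x_{uj}\|^2\bigl(\score(u,t(u))-\score(u,j)\bigr)\ge\mu\omega .
\]
Since $|\bar A_{uv}-\tau|\le\Delta/n$, by \eqref{eq:zfacts} the second sum is at most $(\Delta/n)\cdot2\beta\cdot2\omega=\mu\omega/25$.

In the third sum, fix $l$. Only vertices of $U_l=V_l^*\cup\{u\in W:l\in\mathcal L_u\}$ contribute, and $|U_l|\le2n$. By \eqref{eq:zfacts}, the $U_l\times U_l$ matrix with entries $\ip{z_{ul},\mathbf 1[v\in V_l^*]y'_v}$ is $w$-dominated for $w_u=\|z_{ul}\|^2+\mathbf 1[u\in V_l^*]\|y'_u\|^2$. The submatrix of $E$ on $U_l$ is $\theta'$-tame. Summing over $l$, we see that the third sum is at most $\theta'(2\omega+\sum_v\|y_v\|^2+|B_\sigma|)$.

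We combine these bounds with \eqref{eq:advvote} and add the costs. The term $\theta'\sum_v\|y_v\|^2$ cancels, and
\[
0\ge g(P',P)\ge\Bigl(\mu-\frac{\mu}{25}-2\theta'-1\Bigr)\omega-2M-2\theta'|B_\sigma|+\frac{\pi\mu}{2}\bigl(\alpha-|W\setminus H|\bigr).
\]
The coefficient of $\omega$ is at least $\mu/2$. Dividing by $\mu/2$ proves the lemma.
\end{proof}

\subsection{Boosting}

\medskip\hrule\smallskip
\noindent\textbf{Boosting Round} (the input is a balanced labeling $\sigma$)
\begin{enumerate}
\item Solve the Voting Game with $W=V$, $\mathcal L_u=\{0,\sigma(u)\}$ and $\pi=0$. Let $U=\{u:\|x_{u\sigma(u)}\|^2\le1/2\}$. If $|U|>n$, return $\sigma$.
\item Solve the Voting Game with the same $\sigma$ and with $W=U$, $\mathcal L_u=[k]$ and $\pi=1$. Give each $u\in U$ a label $j$ that maximizes $\|x_{uj}\|$. The other vertices keep their labels.
\item Move vertices from classes of size more than $n$ to classes of size less than $n$ until the labeling is balanced. Return it.
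\end{enumerate}
\hrule\medskip

\begin{lemma}\label{lem:contract}
Suppose that $A$ is regular, $\Lambda\le\beta/2000$, and $\sigma$ differs from $\sigma^*$ on $r\le\beta/4$ vertices. Then the output of the Boosting Round differs from $\sigma^*$ on at most $r/2+41\Lambda\le\beta/4$ vertices.
\end{lemma}

\begin{proof}
We have $|B_\sigma|\le r+\Lambda\le\beta$. Put $\kappa=|B_\sigma|/250+4M/\mu$. Then $\kappa\le\beta$.

Consider step 1. If $\sigma(u)=\sigma^*(u)$ and $u$ is not weak, then $\score(u,\sigma(u))\ge\Delta/16\ge\mu$. If $\sigma(u)\ne\sigma^*(u)$ and $u$ is not bad, then $t(u)=0$ and $\score(u,\sigma(u))\le-\Delta/8\le-\mu$. In both cases, $u$ is clear unless $u\in B$. So $|V\setminus H|\le\Lambda+|\Weak|\le\beta$, and Lemma~\ref{lem:vote} gives $\omega\le\kappa$.

A clear, correctly labeled vertex in $U$ has $\omega_u+\alpha_u\ge1/2$. Since $\alpha\le\beta$,
\[
|U|\le r+\beta+2(\kappa+\beta)\le6\beta\le n .
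\]
Thus step 2 is executed. A mislabeled vertex outside $U$ either lies in $B\cup\Bad$, or is clear and has $\omega_u>1/2$. There are at most $\Lambda+2\kappa$ such vertices.

In step 2, every candidate outside $B\cup\Bad$ is clear. Lemma~\ref{lem:vote} gives $\omega+\alpha\le\kappa+\Lambda$. A clear candidate that receives a wrong label has $\|x_{u\sigma^*(u)}\|^2\le1/2$, that is, $\omega_u+\alpha_u\ge1/2$. So at most $\Lambda+2(\kappa+\Lambda)$ vertices of $U$ receive wrong labels.

Before step 3, at most $4\Lambda+4\kappa$ vertices are mislabeled. A class of size $n+i$ contains at least $i$ mislabeled vertices, so step 3 moves at most $4\Lambda+4\kappa$ vertices. The final number of errors is at most
\[
8\Lambda+8\kappa\le8\Lambda+\frac{8(r+\Lambda)}{250}+32\Lambda\le\frac r2+41\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Run the Recovery Algorithm to get $\sigma_0$. Apply $\lceil\log_2N\rceil+1$ Boosting Rounds to get $\sigma_1$. Output $\sigma_1$ if it differs from $\sigma_0$ on at most $\beta/2$ vertices, and output $\sigma_0$ otherwise.

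Suppose that $A$ is regular. Rename the planted clusters so that $\sigma_0$ differs from $\sigma^*$ on exactly $r_0=\dist(\sigma_0,\sigma^*)$ vertices. By \eqref{eq:first}, $r_0\le\beta/10+256\Lambda$.

If $\Lambda\le\beta/2000$, then $r_0\le\beta/4$, and Lemma~\ref{lem:contract} applies in every round. The labeling $\sigma_1$ has at most $\beta/4$ errors, so it is the output. Its number of errors is an integer that is at most $1/2+82\Lambda$, and hence at most $164\Lambda$.

If $\Lambda>\beta/2000$, then the output has at most $r_0+\beta/2\le1500\Lambda$ errors.

Therefore $\Ex\,\delta\le1500\,\Ex\Lambda/N+\Prb(A\text{ is not regular})$. The theorem now follows from Lemma~\ref{lem:regular}.
\end{proof}

\section{KL-divergence}\label{sec:KL}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Add independent loops to the graph drawn from $\mathcal G$, as we did for the SBM. This does not change the divergence. Regard $\Psi$ as the same function of $A$ as before. Bound \eqref{eq:first} is deterministic, so it still holds. We use the variational inequality
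$\Ex_{\mathcal G}f\le D_{KL}(\mathcal G\,\|\,\SBM)+\log\Ex_{\SBM}e^f$
with $f=s(\Psi-\Ex_{\SBM}\Psi)$ and $s=\sqrt\lambda/2$. By Lemma~\ref{lem:psi},
\[
\Ex_{\mathcal G}\Psi\le\Ex_{\SBM}\Psi+\frac{\lambda m+8ms^2}{s}=O(\Delta Ne^{-cI})+6\sqrt\lambda\,m .
\]
Taking expectations in \eqref{eq:first} finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Baraud et~al.(2017)]{BBS17} Y.~Baraud, L.~Birg\'e, and M.~Sart. A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.}, 2017.
\bibitem[Cai and Li(2015)]{CL15} T.~Cai and X.~Li. Robust and computationally feasible community detection in the presence of arbitrary outlier nodes. \emph{Ann. Statist.}, 2015.
\bibitem[B.~Chin et~al.(2025)]{CMSW25} B.~Chin, E.~Mossel, Y.~Sohn, and A.~Wein. Stochastic block models with many communities and the Kesten--Stigum bound. \emph{COLT}, 2025.
\bibitem[P.~Chin et~al.(2015)]{CRV15} P.~Chin, A.~Rao, and V.~Vu. Stochastic block model and community detection in sparse graphs: A spectral algorithm with optimal rate of recovery. \emph{COLT}, 2015.
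\bibitem[Ding et~al.(2021)]{DdNS21} J.~Ding, T.~d'Orsi, R.~Nasser, and D.~Steurer. Robust recovery for stochastic block models. \emph{FOCS}, 2021.
\bibitem[Ding et~al.(2023)]{DdHS23} J.~Ding, T.~d'Orsi, Y.~Hua, and D.~Steurer. Reaching Kesten--Stigum threshold in the stochastic block model under node corruptions. \emph{COLT}, 2023.
\bibitem[Ding et~al.(2026)]{DHLSS26} J.~Ding, Y.~Hua, K.~Lindberg, D.~Steurer, and A.~Storozhenko. Rate-optimal community detection near the KS threshold via node-robust algorithms. \emph{COLT}, 2026. arXiv:2511.16613.
\bibitem[Fei and Chen(2019)]{FC19} Y.~Fei and Y.~Chen. Exponential error rates of SDP for block models: Beyond Grothendieck's inequality. \emph{IEEE Trans. Inform. Theory}, 2019. arXiv:1705.08391.
\bibitem[Fei and Chen(2020)]{FC20} Y.~Fei and Y.~Chen. Achieving the Bayes error rate in synchronization and block models by SDP, robustly. \emph{IEEE Trans. Inform. Theory}, 2020.
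\bibitem[Feige and Kilian(2001)]{FK01} U.~Feige and J.~Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. System Sci.}, 2001.
\bibitem[Feige and Ofek(2005)]{FO05} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms}, 2005.
\bibitem[Fishburn(1984)]{Fis84} P.~Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Rev. Econ. Stud.}, 1984.
\bibitem[Friedman et~al.(1989)]{FKS89} J.~Friedman, J.~Kahn, and E.~Szemer\'edi. On the second eigenvalue in random regular graphs. \emph{STOC}, 1989.
\bibitem[Gao et~al.(2017)]{GMZZ17} C.~Gao, Z.~Ma, A.~Zhang, and H.~Zhou. Achieving optimal misclassification proportion in stochastic block models. \emph{JMLR}, 2017.
\bibitem[Gu\'edon and Vershynin(2016)]{GV16} O.~Gu\'edon and R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields}, 2016.
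\bibitem[Guo et~al.(2026)]{GFL26} S.~Guo, E.~Fang, and J.~Lu. Tightness and error exponents of SDP with logarithmically many communities. arXiv:2610.09303, 2026.
\bibitem[Hopkins et~al.(2026)]{HHMRS26} S.~Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, and D.~Steurer. Optimal robust community detection. arXiv:2611.25157, 2026.
\bibitem[Liu and Moitra(2022)]{LM22} A.~Liu and A.~Moitra. Minimax rates for robust community detection. \emph{FOCS}, 2022. arXiv:2207.11903.
\bibitem[Makarychev et~al.(2016)]{MMV16} K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan. Learning communities in the presence of errors. \emph{COLT}, 2016. arXiv:1511.03229.
\bibitem[Massouli\'e(2014)]{Mas14} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.
\bibitem[Mohanty et~al.(2024)]{MRW24} S.~Mohanty, P.~Raghavendra, and D.~Wu. Robust recovery for stochastic block models, simplified and generalized. \emph{STOC}, 2024.
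\bibitem[Moitra et~al.(2016)]{MPW16} A.~Moitra, W.~Perry, and A.~Wein. How robust are reconstruction thresholds for community detection? \emph{STOC}, 2016.
\bibitem[Mossel et~al.(2015)]{MNS15} E.~Mossel, J.~Neeman, and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 2015.
\bibitem[Mossel et~al.(2018)]{MNS18} E.~Mossel, J.~Neeman, and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 2018.
\bibitem[Zhang and Zhou(2016)]{ZZ16} A.~Zhang and H.~Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.}, 2016.
\bibitem[Zhou(2026)]{Zhou26} Z.~Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531, 2026.
\end{thebibliography}

\appendix

\section{Concentration Inequalities}\label{app:conc}

\subsection{Standard Inequalities}
We use four standard facts.
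\begin{itemize}
\item (Bernstein) If $S$ is a sum of independent centered variables, each at most $K$ in absolute value, and the variance of $S$ is at most $v$, then $\Prb(S\ge t)\le\exp(-t^2/(2v+2Kt/3))$.
\item (Chernoff) If $S$ is a sum of independent Bernoulli variables and $t>0$, then $\Prb(S\ge t)\le(e\,\Ex S/t)^t$.
\item (Grothendieck) For every real matrix $F$ and all vectors $x_u,y_v$ of norm at most $1$, we have $|\sum F_{uv}\ip{x_u,y_v}|\le2\max\sum F_{uv}f_uf'_v$, where the maximum is over $f_u,f'_v\in\{\pm1\}$.
\item If $J$ is a Bernoulli variable with mean $p$ and $|s|\le1$, then, since $e^x\le1+x+x^2$ on $[-1,1]$,
\begin{equation}\label{eq:mgf}
\Ex e^{s(J-p)}\le e^{ps^2}.
\end{equation}
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:tame}}\label{app:tame}

Let $E_0=A_0-\Ex A_0$, $\theta_0=\sqrt{d_0L}$ and $\ell=\sqrt{d_0/L}$. Then $\ell\theta_0=d_0$, and both $\ell$ and $L$ lie in $[1,\theta_0]$.

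It suffices to consider index sets $U$ of size exactly $\nu$. Let $R$ be a $w$-dominated $U\times U$ matrix. By scaling, we may assume that $\sum_uw_u=\nu$. Put $h_u=\lfloor\sqrt{w_u}\rfloor+1$. These are positive integers with $w_u\le h_u^2$ and $\sum_uh_u^2\le4\nu$. Call a pair $(u,v)$ \emph{light} if $h_uh_v\le\ell$, and \emph{heavy} otherwise. We bound the contributions of the two kinds of pairs to $\ip{E_0,R}$ on events that do not depend on $U$, $w$ or $R$.

\paragraph{Light pairs}
By Grothendieck's inequality,
\[
\Bigl|\sum_{\text{light}}(E_0)_{uv}R_{uv}\Bigr|\le2\max_{f,f'\in\{\pm1\}^U}\sum_{\text{light}}(E_0)_{uv}h_uh_vf_uf'_v .
\]
There are at most $e^{\nu L}$ choices of $U$ and $4^\nu$ choices of $(f,f')$. Since $\sum_uh_u\le2\nu$, there are at most $\binom{2\nu}{\nu}\le4^\nu$ choices of $h$. In total, there are at most $e^{4\nu L}$ choices.

Fix one of them, and group the terms by unordered pairs. The resulting terms are independent, centered and bounded by $2\ell$. Their total variance is at most $2(d_0/\nu)(\sum_uh_u^2)^2\le32d_0\nu$. By Bernstein's inequality, the sum exceeds $30\theta_0\nu$ with probability at most
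\[
\exp\Bigl(-\frac{900\,d_0L\nu^2}{64d_0\nu+40d_0\nu}\Bigr)\le e^{-8\nu L}.
\]
So, except with probability $e^{-4\nu L}\le e^{-4d_0}$, the light pairs always contribute at most $60\theta_0\nu$ in absolute value.

\paragraph{Heavy pairs}
Let $t_0=4\nu/\ell$. We claim that, except with probability $2e^{-28d_0}$,
\begin{equation}\label{eq:sparse}
A_0(T,T')\le60\theta_0|T|\qquad\text{for all }T'\subseteq T\subseteq[N_0]\text{ with }|T'|\le t_0 .
\end{equation}
Fix $t=|T|$, and let $\phi=\min(1,t/t_0)$. Let $J$ be the number of edges and loops inside $T$ that meet $T'$. Then $A_0(T,T')\le2J$ and $\Ex J\le(d_0/\nu)\,t\,t_0\phi=4\theta_0t\phi$. Since $4e^2\le30$, the Chernoff bound gives
\[
\Prb(J\ge30\theta_0t)\le(\phi/e)^{30\theta_0t}.
\]
The number of pairs $(T,T')$ with $|T|=t$ is at most $(2eN_0/t)^t$, and
\[
\frac{2eN_0}{t}\le\frac{2eN_0}{t_0\phi}=\frac{e^L\ell}{2\phi}\le\frac{e^{2\theta_0}}{\phi}.
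\]
So \eqref{eq:sparse} fails for some set of size $t$ with probability at most $e^{-28\theta_0t}$. It cannot fail for $t\le\theta_0$, because $A_0(T,T')\le t^2$. The sum over $t>\theta_0$ is at most $2e^{-28\theta_0^2}\le2e^{-28d_0}$. This proves the claim.

Assume \eqref{eq:sparse}. We use $|(E_0)_{uv}|\le d_0/\nu+(A_0)_{uv}$. A heavy pair has $|R_{uv}|\le h_uh_v\le h_u^2h_v^2/\ell$. Hence
\[
\frac{d_0}{\nu}\sum_{\text{heavy}}|R_{uv}|\le\frac{d_0}{\nu}\cdot\frac{16\nu^2}{\ell}=16\theta_0\nu .
\]
Every heavy pair meets the set $S=\{u\in U:h_u^2>\ell\}$, and $|S|\le t_0$. For integers $i\ge1$, let $T_i=\{u\in U:h_u^2\ge i\}$. By domination, $|R_{uv}|\le\min(h_u^2,h_v^2)=\sum_i\mathbf 1[u,v\in T_i]$. Therefore,
\[
\sum_{\text{heavy}}(A_0)_{uv}|R_{uv}|\le2\sum_iA_0(T_i,T_i\cap S)\le120\theta_0\sum_i|T_i|=120\theta_0\sum_uh_u^2\le480\theta_0\nu .
\]

Altogether, $|\ip{E_0,R}|\le556\theta_0\nu\le600\theta_0\sum_uw_u$. The failure probability is at most $e^{-4d_0}+2e^{-28d_0}\le e^{-3d_0}$. \qed

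\subsection{Proof of Lemma~\ref{lem:psi}}\label{app:psi}

Split $E$ into $k+1$ \emph{parts}: the $k$ diagonal blocks $V_j^*\times V_j^*$, and the matrix of all entries between clusters. Apply Theorem~\ref{thm:tame} to each block with $N_0=\nu=n$ and $d_0=a$, and to the last part with $N_0=\nu=N$ and $d_0=d$. By \eqref{eq:KS}, $600\sqrt d\le\theta/2$. So a block fails to be $\theta/2$-tame with probability at most $e^{-3a}$, and the last part fails with probability at most $e^{-3d}$.

Obtain $F$ from $E$ by replacing the failing parts with zero. Then $F$ is $\theta$-tame. Each $F(u,V_j^*)$ equals $E(u,V_j^*)$ or $0$, so $\Gamma(F)\le\Gamma(E)$. The $\ell_1$ norm of a part is at most the sum of the corresponding entries of $A+\bar A$. Its second moment is thus $O((na)^2)$ for a block and $O((Nd)^2)$ for the last part. By the Cauchy--Schwarz inequality,
\[
\Ex\|E-F\|_1=O\bigl(Nae^{-3a/2}+Nde^{-3d/2}\bigr)=O(Ne^{-I}).
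\]

Next we bound $\Ex\Gamma(E)$. Let $s=\theta/(2a)\le1$. By \eqref{eq:KS}, $s\theta\ge2$. Since $e^y\le4(\cosh y-1)$ for $y\ge2$, every real $x$ satisfies
\[
(|x|-\theta)_+\le\frac4s\,e^{-s\theta}(\cosh(sx)-1).
\]
Let $a_{uj}=\bar A(u,V_j^*)\in\{a,b\}$. By \eqref{eq:mgf},
$\Ex\cosh(sE(u,V_j^*))-1\le e^{a_{uj}s^2}-1\le a_{uj}s^2e^{as^2}$.
We have $\sum_ja_{uj}=d\le\theta^2$. Hence
\[
\Ex\Gamma(E)\le4Nds\,e^{as^2-s\theta}\le2N\theta\cdot\frac{\theta^2}{a}\,e^{-\theta^2/(4a)}=O\bigl(N\theta e^{-\theta^2/(8a)}\bigr).
\]
Since $\theta^2/a\ge I/10^4$, the first claim follows.

For the second claim, reveal the entries $A_{uv}$, $u\le v$, one at a time. Changing one of them changes $\|E-F\|_1$ by at most $2$ for every fixed $F$, and so changes $\Psi$ by at most $2$. The corresponding increment of the Doob martingale of $\Psi$ is therefore $c_{uv}(A_{uv}-\bar A_{uv})$, where $c_{uv}$ depends only on the earlier entries and $|c_{uv}|\le2$. Applying \eqref{eq:mgf} to each increment, we get, for $0\le s\le1/2$,
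\[
\Ex e^{s(\Psi-\Ex\Psi)}\le\exp\Bigl(4s^2\sum_{u\le v}\bar A_{uv}\Bigr)\le e^{4s^2Nd}=e^{8ms^2}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

Recall that $\log k\le\gamma^2I/C_1^2$ and $I\le a\le n$.

\paragraph{Regularity}
Apply Theorem~\ref{thm:tame} to $A$ with $\nu=2n$ and $d_0=2a$. Here $L=\log(ek/2)\le2\log k\le d_0$. By \eqref{eq:thetaprime}, all principal submatrices of $E$ of order at most $2n$ are $\theta'$-tame, except with probability $e^{-6a}$.

Except with probability $(k+1)e^{-3a}=O(e^{-I})$, none of the parts in Appendix~\ref{app:psi} fails. In that case, $\Psi\le3\Gamma(E)$. Also, each weak vertex contributes at least $\Delta/16-\theta\ge\Delta/20$ to $\Gamma(E)$. So it remains to show that $\Gamma(E)\le\Delta\beta/10^4$, except with probability $e^{-I}$.

Let $s=\theta/(4a)$. For $\chi\in\{0,\pm1\}^{V\times[k]}$, let $|\chi|$ be the number of nonzero entries of $\chi$, and let $S_\chi=\sum_{u,j}\chi_{uj}E(u,V_j^*)$. Then $\Gamma(E)=\max_\chi(S_\chi-\theta|\chi|)$. Each independent entry of $E$ occurs in at most two of the sums $E(u,V_j^*)$. Thus $S_\chi=\sum_{u\le v}c_{uv}E_{uv}$, with $|c_{uv}|\le2$ and $\sum_{u\le v}c_{uv}^2\bar A_{uv}\le2a|\chi|$. By \eqref{eq:mgf},
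\[
\Ex e^{s\Gamma(E)}\le\sum_\chi e^{(2as^2-s\theta)|\chi|}=\bigl(1+2e^{-\theta^2/(8a)}\bigr)^{Nk}\le\exp\bigl(2k^2n\,e^{-I/80000}\bigr)\le e^n
\]
for large enough $C_1$. On the other hand,
\[
s\cdot\frac{\Delta\beta}{10^4}=\frac{\gamma\Delta^2n}{4\cdot10^8\,a}\ge\frac{\gamma In}{4\cdot10^8}\ge2n .
\]
By Markov's inequality, $\Prb(\Gamma(E)>\Delta\beta/10^4)\le e^{-n}\le e^{-I}$.

\paragraph{Bad vertices}
Fix $u\in V_i^*$ and $j\ne i$. The variables $S_1=A(u,V_i^*)$ and $S_2=A(u,V_j^*)$ are independent binomials with means $a$ and $b$. We have $a+3b\le(\sqrt a+\sqrt b)^2$, so Bernstein's inequality gives
\[
\Prb(S_2>a-\Delta/4)\le\exp\Bigl(-\frac{(3\Delta/4)^2}{2b+\Delta/2}\Bigr)=\exp\Bigl(-\frac{9\Delta^2}{8(a+3b)}\Bigr)\le e^{-I}.
\]
Now let $s=\log\min\{1/\gamma,\sqrt{a/b}\}>0$. By Markov's inequality applied to $e^{s(S_2-S_1)}$,
\[
\log\Prb(S_1-S_2<\mu)\le\gamma s\Delta+a(e^{-s}-1)+b(e^s-1).
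\]
If $e^s=\sqrt{a/b}$, then the last two terms add up to $-I$. Moreover, $\Delta/I=1+2/(e^s-1)\le1+2/s$. So the right side is at most $-(1-\gamma(s+2))I$.

Otherwise, $e^s=1/\gamma$ and $b\le\gamma^2a$. The right side is then at most $-(1-\gamma(s+2))a$. This is again at most $-(1-\gamma(s+2))I$, because $a\ge I$ and $\gamma(s+2)<1$.

Finally, we take a union bound over $j$ and use $\log(2k)\le\gamma I$. We get
\[
\Prb(u\in\Bad)\le2k\,e^{-(1-\gamma(s+2))I}\le e^{-(1-\gamma(s+3))I}=e^{-(1-\gamma')I}.
\]
This proves the lemma. \qed

\section{Lower Bounds}\label{app:lb}

We show that the terms $\eta$ and $\eps d/(a-b)$ in Theorem~\ref{thm:first} are necessary for every $k$. \citet{MMV16} proved the bound for edge outliers when $k=2$, by making some vertices statistically indistinguishable. We use the same idea, with edge deletions in place of insertions.

\begin{theorem}\label{thm:lb}
Let
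\[
t=\min\Bigl\{\Bigl\lfloor\frac k2\Bigr\rfloor\Bigl\lfloor\frac n2\Bigr\rfloor,\ \max\Bigl(\Bigl\lfloor\frac{\eta N}{2}\Bigr\rfloor,\Bigl\lfloor\frac{\eps dN}{16(a-b)}\Bigr\rfloor\Bigr)\Bigr\}.
\]
For every algorithm, efficient or not, there are a planted partition and an $(\eps,\eta)$-adversary for which the algorithm misclassifies at least $t$ vertices with probability at least $1/4$.
\end{theorem}

\begin{proof}
We may assume that $t\ge1$. Take a balanced labeling $\sigma_0$, and form $\lfloor k/2\rfloor$ disjoint couples of its clusters. Choose $t$ disjoint pairs of vertices, each with one vertex in either cluster of some couple, using at most $n/2$ pairs per couple. Let $S$ be the set of these $2t$ vertices. Obtain $\sigma_1$ by exchanging the labels within each pair. Each cluster keeps at least half of its vertices, so the identity permutation is optimal and $\dist(\sigma_0,\sigma_1)=2t$.

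Let the planted labeling be $\sigma_0$ or $\sigma_1$. Obtain $\tilde G$ from $G_{sb}$ by deleting, independently with probability $1-b/a$, each edge that lies inside a cluster and meets $S$. In $\tilde G$, every pair that meets $S$ is an edge with probability $b/n$. So $\tilde G$ has the same distribution under both labelings. By the triangle inequality, the output of the algorithm on $\tilde G$ is at distance at least $t$ from $\sigma_0$ or from $\sigma_1$. For one of the two, this happens with probability at least $1/2$. We plant that one.

If $2t\le\eta N$, the adversary produces $\tilde G$ by corrupting $S$. Otherwise, $t\le\eps m/(8\Delta)$, and the expected number of deleted edges is at most $2t\Delta\le\eps m/4$. The adversary outputs $\tilde G$ if this takes at most $\eps m$ deletions, and outputs $G_{sb}$ if not. By Markov's inequality, it outputs $\tilde G$ with probability at least $3/4$. In both cases, the algorithm misclassifies at least $t$ vertices with probability at least $1/4$.
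\end{proof}

\end{document}
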